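# Signatures and correction terms of cyclic branched covers of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisca and Owens proved that the signature of an oriented quasi-alternating link is −4 times the corresponding spin correction term of its double branched cover. We compute the difference of these two numbers for every oriented link of nonzero determinant. It is eight times the Lefschetz number of the covering involution on reduced Floer homology in that one spin structure. This answers a question of Hanselman, Marengon and Wong. More generally, we prove such a formula for $n$-fold cyclic branched covers and all invariant spin$^c$ structures. The main step is a vanishing theorem for invariant monopoles.

## 1. Introduction

Let $L=K_1\cup\dots\cup K_m\subset S^3$ be an oriented link and let $n\ge2$. Let $\pi:\Sigma=\Sigma_n(L)\to S^3$ be the cyclic branched cover in which every oriented meridian maps to $1\in\mathbb Z/n$. Write $G=\langle\tau\rangle$ for the deck group and $\tilde K_i$ for the oriented lift of $K_i$. Put
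$$\sigma_n(L)=\sum_{\omega^n=1,\ \omega\ne1}\sigma_\omega(L),$$
where the Levine–Tristram signatures $\sigma_\omega$ equal $-1$ on the positive Hopf link. Thus $\sigma_2=\sigma$ is the usual signature.

Pull the spin structure of $S^3$ back to $\Sigma\setminus\pi^{-1}(L)$ and twist it by the class
$$x\mapsto (n-1)\operatorname{lk}(\pi(x),L)/n \pmod 2. \tag{1}$$
Around a lifted meridian, a pulled-back frame turns $n-1$ times relative to a smooth frame. The twisted structure therefore extends to a $\tau$-invariant spin structure $\mathfrak t_L$ on $\Sigma$. For $n=2$ this is Turaev's spin structure, as described in [LO].

### Previous results

Lisca and Owens [LO], extending [MO, DO], proved that quasi-alternating links satisfy
$$\sigma(L)=-4d(\Sigma_2(L),\mathfrak t_L). \tag{$*$}$$
The strongest later results that I know are the following.

* Lin, Ruberman and Saveliev [LRS1] computed the total monopole Lefschetz number of $\tau$ when $n=2$ and $\det L\ne0$. If $\Sigma_2(L)$ is an L-space, this gives $(*)$ *summed over all orientations of $L$*.
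* In [LRS2] they proved a Lefschetz formula for all $n$ when the branch set is a *knot*, in any integral homology sphere.
* Baraglia and Hekmati [BH] reproved $(*)$ for knots with L-space double cover, using an equivariant Frøyshov inequality.
* Hanselman, Marengon and Wong [HMW] treated two-component links with L-space double cover that are arborescent or suitably symmetric. In the arborescent case they obtained $(*)$ up to interchanging the two spin structures. They asked whether $(*)$ holds for every orientation whenever $\Sigma_2(L)$ is an L-space [HMW, Question 1.2].

### New results

Coefficients are rational unless stated otherwise. Suppose that $\Sigma$ is a rational homology sphere and that $\mathfrak s$ is a $\tau$-invariant spin$^c$ structure. Then $\tau$ acts on the reduced $S^1$-equivariant homology $H_{\rm red}(\Sigma,\mathfrak s)$ of the Seiberg–Witten Floer spectrum (see §2). As a graded vector space this is $HF_{\rm red}(\Sigma,\mathfrak s)$. Let $\operatorname{Lef}(\tau,\mathfrak s)$ be the Lefschetz number of this action.

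For $\mathbf k\in\{0,\dots,n-1\}^m$ put
$$\mathfrak s_{\mathbf k}=\mathfrak t_L+\sum_i k_i\,PD[\tilde K_i],\qquad 
\sigma_n(L,\mathbf k)=\sigma_n(L)+\frac4n\sum_{i<j}\operatorname{lk}(K_i,K_j)\,|k_i-k_j|\,\bigl(n-|k_i-k_j|\bigr).$$

**Theorem A.** *Let $L$ be any oriented link and $n\geq2$ any integer such that $\Sigma=\Sigma_n(L)$ is a rational homology sphere. The $\tau$-invariant spin$^c$ structures on $\Sigma$ are exactly the $\mathfrak s_{\mathbf k}$, and*
$$\sigma_n(L,\mathbf k)=-4d(\Sigma,\mathfrak s_{\mathbf k})+8\operatorname{Lef}(\tau,\mathfrak s_{\mathbf k}).$$
*In particular, every oriented link of nonzero determinant satisfies*
$$\sigma(L)=-4d(\Sigma_2(L),\mathfrak t_L)+8\operatorname{Lef}(\tau,\mathfrak t_L).$$

The only hypothesis is the one needed to define $d$.

**Corollary B.** *In the setting of Theorem A:*

1. *$|\sigma_n(L,\mathbf k)+4d(\Sigma,\mathfrak s_{\mathbf k})|\le 8\dim HF_{\rm red}(\Sigma,\mathfrak s_{\mathbf k})$.*
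2. *If $HF_{\rm red}(\Sigma,\mathfrak s_{\mathbf k};\mathbb F)=0$ for some field $\mathbb F$, then $\sigma_n(L,\mathbf k)=-4d(\Sigma,\mathfrak s_{\mathbf k})$, with $d$ taken over $\mathbb F$ or over $\mathbb Q$. In particular, the answer to [HMW, Question 1.2] is yes.*

The bound in (1) is sharp. The torus knot $T(3,6j+1)$ has signature $-8j$, and its double cover has $d=0$ and $\dim HF_{\rm red}=j$.

The torsion formula of [LO] also extends. We use the normalizations of that paper for Turaev's torsion $\mathsf T$ and the Jones polynomial $V_L$.

**Corollary C.** *Let $\det L\neq0$, and let $H^-_{\rm red}$ be the $(-1)$-eigenspace of $\tau$ on $H_{\rm red}(\Sigma_2(L),\mathfrak t_L)$. Then*
$$\mathsf T(\Sigma_2(L),\mathfrak t_L)=-\frac1{12}\frac{V_L'(-1)}{V_L(-1)}-2\chi(H^-_{\rm red}).$$

The key step is Theorem 5.1: the fixed set of each periodic lift of $\tau$ on the Floer spectrum is a sphere. Such fixed spectra were considered for knots and prime $n$ in [KPT]. For knots and $n=2$, a mod 2 homological form of this statement is the rank-one theorem of Iida and Taniguchi [IT], proved by a different method.

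The idea of computing the Lefschetz number from invariant, or orbifold, monopoles comes from [LRS2]. The two-sided cobordism argument in §6 follows [BH]. Our Lefschetz numbers are defined on the Floer spectrum, whereas [LRS1, LRS2] use Kronheimer–Mrowka's groups. We neither claim nor use that the isomorphism between the two theories is $\tau$-equivariant. The statement of Corollary B involves only Heegaard Floer homology.

## 2. The Floer theory we use

Let $G=\langle\tau\rangle\cong\mathbb Z/n$ act by orientation-preserving isometries on a rational homology sphere $(Y,g)$, preserving a spin$^c$ structure $\mathfrak s$. Let $S$ be the spinor bundle, $\rho$ Clifford multiplication, and $A_0$ a spin$^c$ connection with flat determinant.

The lifts of elements of $G$ to $S$ that preserve $A_0$ form a central extension $\Gamma$ of $G$ by $S^1$. Exactly $n$ lifts $\gamma\in\Gamma$ of $\tau$ satisfy $\gamma^n=1$. We call them the *periodic lifts*. They differ by $n$th roots of unity.

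On $V=i\ker d^*\oplus C^\infty(S)$ the Seiberg–Witten flow is $\dot x=-(\ell+Q)x$, where
$$\ell(a,\phi)=(*da,D_{A_0}\phi),\qquad Q(a,\phi)=(\Pi q(\phi),\ \rho(a)\phi+\xi\phi).$$
Here $q(\phi)=\rho^{-1}(\phi\phi^*)_0$, the map $\Pi$ is the projection onto $\ker d^*$, and $\xi$ is determined by $d\xi=(1-\Pi)q(\phi)$ and $\int\xi=0$. In particular,
$$\|Q(x)\|_{L^2}\le C\|x\|_{C^0}\|x\|_{L^2}\quad\text{when }\|x\|_{C^0}\le1. \tag{2}$$

Take $\mu\gg0$ such that $\pm\mu$ are not eigenvalues of $\ell$. Let $p^\mu$ be the orthogonal projection onto the sum $V^\mu$ of the eigenspaces with eigenvalue in $(-\mu,\mu)$. Write $P\oplus E$ for the form and spinor parts of the sum of the eigenspaces with eigenvalue in $(-\mu,0]$. Let $I$ be the $\Gamma$-equivariant Conley index of $-(\ell+p^\mu Q)$ in a large Sobolev ball of $V^\mu$. Let $w(Y)\in\mathbb Q$ be Manolescu's correction $n(Y,\mathfrak s,g)$. It satisfies $w(Y)+w(-Y)=-\dim_{\mathbb C}\ker D_{A_0}$.

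We use four known facts.

**(F1)** [M; BH, §§2–3]. The index $I$ has the homotopy type of a finite $\Gamma$-CW complex with $I^{S^1}\simeq_G P^+$ and with free $S^1$-action off $I^{S^1}$. Changing the choices, including the invariant metric, changes $I$ only by suspensions and desuspensions by representations of $\Gamma$.

**(F2)** There is an isomorphism of absolutely graded $\mathbb Q[U]$-modules
$$\tilde H^{S^1}_{*+\dim P+2\dim_{\mathbb C}E+2w(Y)}(I)\cong HF^+_*(Y,\mathfrak s).$$
This combines [LM] with the isomorphism between monopole and Heegaard Floer homology, due to Kutluhan–Lee–Taubes and to Colin–Ghiggini–Honda and Taubes. See [LRS1, Remark 1.1] for references, including for the gradings.

The *tower* is the image of $\tilde H_*^{S^1}(I^{S^1})$, and its lowest degree is $d(Y,\mathfrak s)$. The quotient by the tower is $H_{\rm red}(Y,\mathfrak s)$. We grade it mod 2 so that the tower is even.

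We let $\tau$ act by $\det(\tau|P)\,\gamma_*$, for any lift $\gamma$. The sign makes $\tau$ act trivially on the tower. By (F1) and the Thom isomorphism, $\operatorname{Lef}(\tau,\mathfrak s)$ is then independent of all choices.

**(F3)** [M, Propositions 1 and 3 and their proofs; for perturbations, LM, Chapter 6]. Let $\nu$ be a smooth coclosed imaginary 1-form, and put $\ell_u(a,\phi)=(*da,D_{A_0+u\nu}\phi)$ for $u\in[0,1]$. Up to translation by $u\nu$, the field $\ell_u+Q$ is the gradient of the Chern–Simons–Dirac functional with an exact 2-form perturbation. Its finite-type trajectories are uniformly bounded and have critical limit points at both ends.

A sufficiently large ball is an isolating neighbourhood for $-p^\mu(\ell_u+Q)$, for all $u$ and all large $\mu$. Any sequence of complete trajectories in this ball, with $u$ fixed and $\mu\to\infty$, has a subsequence converging to a finite-type trajectory of $-(\ell_u+Q)$. The convergence is in $C^0(Y)$, locally uniformly in time.

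**(F4)** [BH, §4, building on M and K]. Let $G$ act on a compact connected oriented 4-manifold $W$ with $b_1(W)=0$. Suppose it preserves the orientation, a spin$^c$ structure $\mathfrak s$, and each boundary component $Y_i$. Suppose the $Y_i$ are rational homology spheres. Then there is a $\Gamma$-map
$$(M'\oplus N')^+\longrightarrow (M\oplus N)^+\wedge\bigwedge_i I_i .$$
Here $M,M'$ are real representations of $G$, and $N,N'$ are complex representations of $\Gamma$ on which $S^1$ acts with weight one. They satisfy
$$\dim_{\mathbb C}N'-\dim_{\mathbb C}N=\frac{c_1(\mathfrak s)^2-\sigma(W)}8+\sum_i\bigl(\dim_{\mathbb C}E_i+w(Y_i)\bigr).$$
On $S^1$-fixed sets the map is induced, up to $G$-homotopy, by a linear $G$-injection $M'\to M\oplus\bigoplus_i P_i$ with cokernel $H^+(W)$.

## 3. Metrics and connections on the cover

**The model.** Let $Z=\mathbb C$ with coordinate $\zeta$, and put $z=\zeta^n$. Let $\tau$ act by $\zeta\mapsto e^{2\pi i/n}\zeta$. Fix a smooth rotationally symmetric conformal metric on $Z$ equal to $|dz|^2$ on $|z|\ge\frac12$.

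For $0\le k\le n-1$, let $\mathcal L_k$ be the holomorphic line bundle with global frame $e$, with $G$ acting so that $s=\zeta^ke$ is invariant. Give it a smooth rotationally symmetric Hermitian metric with $|s|=1$ on $|z|\geq\frac12$.

On $\mathbb R\times Z$ take the spinor bundle
$$\mathcal L_k\oplus(\Lambda^{0,1}Z\otimes \mathcal L_k),$$
with the product connection $B$ given by the Chern and Levi-Civita connections. The two summands are the eigenbundles of $\rho(dt)$. On $|z|\ge\frac12$ the frame $s,\ d\bar z\otimes s$ is parallel and invariant. There the model is the equivariant pullback of the spinor bundle of Euclidean $\mathbb R\times\mathbb C$, with its trivial connection.

**Gluing in the model.** Let $g_0$ be the round metric on $S^3$ and let $r$ be the distance to $L$. Choose normal exponential coordinates $(t,z)$ near $L$, with $t$ arclength. Then $r=|z|$, and $g_0-(dt^2+|dz|^2)$ vanishes along $L$.

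Using a fixed cutoff function of $|z|/\epsilon$, interpolate between $dt^2+|dz|^2$ on $r\le\epsilon$ and $g_0$ on $r\ge2\epsilon$. Pull this metric, its spinor bundle and its spin connection back to the region $r\ge\epsilon/2$ of $\Sigma$. Around $\tilde K_i$, glue in the model with $k=k_i$, scaled by $\epsilon$. Close it up in the $t$-direction using the holonomy $\pm1$ of the spin connection on the flat solid torus downstairs.

We obtain a smooth invariant metric $g_\epsilon$ on $\Sigma$, independent of $\mathbf k$. We also obtain $G$-equivariant spinor bundles $S_{\mathbf k}$ with invariant spin$^c$ connections $B$. After rescaling by $\epsilon^{-1}$ about any points of $\tilde K_i$, these data converge in $C^\infty_{\rm loc}$ to the model as $\epsilon\to0$.

**Lemma 3.1.** *Every $G$-equivariant spinor bundle on $(\Sigma,g_\epsilon)$ is isomorphic to some $S_{\mathbf k}$. If $b_1(\Sigma)=0$, the invariant spin$^c$ structures are exactly the $\mathfrak s_{\mathbf k}$.*

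*Proof.* For any $\mathbf k$, a given equivariant spinor bundle has the form $S_{\mathbf k}\otimes J$ for an equivariant line bundle $J$. The fibres of the $\mathcal L_k$ at $0$ realize all characters of $G$. We can therefore choose $\mathbf k$ so that $G$ acts trivially on $J$ over the branch set. Then $J$ descends to a topological line bundle on $S^3$, so it is equivariantly trivial.

The zeros of $s$ show that $[S_{\mathbf k}]=[S_{\mathbf 0}]+\sum k_iPD[\tilde K_i]$. Also $n\,PD[\tilde K_i]=\pi^*PD[K_i]=0$. Every invariant spin$^c$ structure has a periodic lift, so the invariant structures form one coset of the subgroup generated by the $PD[\tilde K_i]$. This coset contains $\mathfrak t_L$. ∎

## 4. A vanishing theorem

For a constant $c\ge0$, an imaginary 1-form $a$ and a spinor $\psi$, consider the equations
$$D_{B+a}\psi=0,\qquad \rho(da)=c\,(\psi\psi^*)_0. \tag{3}$$
Multiplying the metric or $\psi$ by a positive constant preserves (3), after changing $c$.

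**Theorem 4.1.** *For all sufficiently small $\epsilon$, all $\mathbf k$ and all $c\geq 0$, every $G$-invariant solution of (3) on $(\Sigma,g_\epsilon,S_{\mathbf k},B)$ has $\psi=0$.*

We argue by blow-up, and first rule out the possible limits. With $\Delta=d^*d$, the Weitzenböck formula gives
$$\Delta|\psi|^2\le -c|\psi|^4-\tfrac12\operatorname{scal}|\psi|^2-\langle\rho(F_{\det B})\psi,\psi\rangle. \tag{4}$$

**Lemma 4.2.** *An invariant solution of (3) on the model $\mathbb R\times Z$ with $|\psi|\le C(1+|z|)^{-3/5}$ has $\psi=0$.*

*Proof.* Write $\psi=(\alpha,\beta)$ and $D_{B+a}=\rho(dt)\nabla_t+\mathcal D$, where $\mathcal D$ is the Dirac operator on the slices $\{t\}\times Z$. Since $B$ is a product connection,
$$D_{B+a}^2=-\nabla_t^2+\mathcal D^2+\rho(dt\wedge\iota_{\partial_t}da).$$
The last term is the off-diagonal part of $\rho(da)=c(\psi\psi^*)_0$. Its quadratic form on $\psi$ is $2c|\alpha|^2|\beta|^2$.

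Let $\chi$ be a cutoff equal to 1 on $\{|t|,|z|\le R\}$ and supported in $\{|t|,|z|\le 2R\}$, with $|d\chi|\le C/R$. Pair $D_{B+a}^2\psi=0$ with $\chi^2\psi$, integrate by parts, and absorb the cross terms. This gives
$$\int\chi^2\bigl(|\nabla_t\psi|^2+|\mathcal D\psi|^2+c|\alpha|^2|\beta|^2\bigr)\le C\int|d\chi|^2|\psi|^2\le C R^{-2}\cdot R\cdot R^{4/5}.$$
The right side tends to zero as $R\to\infty$. Hence $\mathcal D\psi=0$ and $c|\alpha||\beta|=0$.

Fix a slice. The section
$$s'=dz\otimes s^{-1}=n\zeta^{n-1-k}\,d\zeta\otimes e^{-1}$$
of $\Lambda^{1,0}Z\otimes\mathcal L_k^{-1}$ is invariant and holomorphic. Write $\alpha=fs$ and $\bar\beta=f's'$. Then $f,f'$ are invariant functions on $Z\setminus0$, and $\mathcal D\psi=0$ says that $\bar\partial_af=0$ and $\bar\partial_{-a}f'=0$.

Near $0$, write $a^{0,1}=\bar\partial v$ with $v$ smooth and invariant. The invariant meromorphic functions $e^vf$ and $e^{-v}f'$ have poles of order at most $k$ and $n-1-k$ respectively. Invariance forces these orders to be multiples of $n$, so there are no poles. Thus $f$ and $f'$ are smooth on $Z$.

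Let $\kappa=\frac c2(|\alpha|^2-|\beta|^2)$, the upper left entry of $\rho(da)$. The Weitzenböck formula on the $\Lambda^{0,0}$ summand of the canonical spinor bundle of $Z$ gives
$$0=2\bar\partial_a^*\bar\partial_af=\nabla_a^*\nabla_af+\kappa f,\qquad 0=\nabla_{-a}^*\nabla_{-a}f'-\kappa f'.$$
Since $c|\alpha||\beta|=0$, we have $\kappa|f|^2\ge0$ and $-\kappa|f'|^2\ge0$. So $|f|^2$ and $|f'|^2$ are subharmonic. They tend to zero at infinity, where $|s|$ and $|s'|$ are constant. By the maximum principle both vanish. ∎

In the next lemma, $r$ is the distance to $\Lambda$, and $\oint_{t,r}a$ is the integral of $a$ over the meridian $\{t\}\times\{|z|=r\}$.

**Lemma 4.3.** *Let $(X,\Lambda)$ be Euclidean $\mathbb R^3$ with a line, or a round 3-sphere with a link. Let $B$ be the spin connection of $X$. Suppose $(a,\psi)$ is a smooth solution of (3) on $X\setminus\Lambda$ such that $|\psi|\le r^{-3/5}$ everywhere and $|\oint_{t,r}a|\le Cr^{4/5}$ for small $r$. Then $\psi=0$.*

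*Proof.* We first remove the singularity, working in a small ball about a point of $\Lambda$.

The form $F=da$ is $O(r^{-6/5})$, so it lies in $L^p$ for $p<5/3$. We claim that it is closed as a current. For a test function $f$,
$$\int F\wedge df=\pm\lim_{r\to0}\int_{|z|=r}fF.$$
Replacing $f$ by $f_0(t)=f(t,0)$ changes the last integral by $O(r^{4/5})$. By Stokes' theorem,
$$\int_{|z|=r}f_0\,da=\pm\int f_0'(t)\Bigl(\oint_{t,r}a\Bigr)dt=O(r^{4/5}).$$
This proves the claim. By $L^p$ Hodge theory, $F=db$ for some $b\in W^{1,p}$ with $d^*b=0$, where $1<p<5/3$. The form $b$ is smooth off $\Lambda$.

A first-order elliptic operator in dimension three has a parametrix with kernel $O(|x-y|^{-2})$. Integrating first in the direction of $\Lambda$ gives
$$\int_{\rm ball}|x-y|^{-2}\,r(y)^{-\theta}\,dy=\begin{cases}O(r(x)^{1-\theta}),&1<\theta<2,\\ O(1),&0\le\theta<1.\end{cases} \tag{5}$$
Applied to $d+d^*$, this gives $b=O(r^{-1/5})$ on a smaller ball. The meridional period of the closed form $a-b$ is therefore $O(r^{4/5})$ for all small $r$, and hence zero. After a gauge transformation we may assume $a=b$.

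Now $D_B\psi=-\rho(b)\psi=O(r^{-4/5})$. This holds across $\Lambda$ in the sense of distributions, because $\int_{|z|=r}|\psi|\to0$. By (5), $\psi$ is locally bounded. Then $F$ is locally bounded, and elliptic bootstrapping in (3), with $d^*b=0$, shows that $(b,\psi)$ is smooth.

Thus $|\psi|^2$ extends smoothly over $X$, and (4) gives $\Delta|\psi|^2+\frac12\operatorname{scal}|\psi|^2\le0$. On the sphere, integration gives $\psi=0$. On $\mathbb R^3$, the function $|\psi|^2$ is subharmonic, and its average over a ball of radius $R$ is $O(R^{-6/5})$. The mean value inequality gives $\psi=0$. ∎

*Proof of Theorem 4.1.* Suppose there are invariant solutions $(a_j,\psi_j)$ with constants $c_j$, with $\psi_j\neq0$ and $\epsilon_j\to0$. We may assume that $\mathbf k$ is fixed.

Put $r_j=\max(r\circ\pi,\epsilon_j)$. Choose $x_j$ maximizing $r_j^{3/5}|\psi_j|$, and let $\lambda_j=r_j(x_j)$. Rescale the metric to $\lambda_j^{-2}g_{\epsilon_j}$ and normalize $|\psi_j(x_j)|=1$, changing $c_j$ accordingly. Then
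$$|\psi_j|\le(r_j/\lambda_j)^{-3/5}. \tag{6}$$
After passing to a subsequence, one of the following holds.

* **Case 1:** $\epsilon_j/\lambda_j$ has a positive limit. The background data, based at $x_j$, converge to the model, up to a constant scale.
* **Case 2:** $\epsilon_j/\lambda_j\to0$. Outside the $2\epsilon_j$-tube, the solutions descend to $S^3$. The descended background data converge to $X\setminus\Lambda$ as in Lemma 4.3, where $X=\mathbb R^3$ if $\lambda_j\to0$ and $X$ is a round sphere otherwise. The base points converge to a point at distance 1 from $\Lambda$.

*The constants $c_j$ are bounded.* In both cases the background data converge smoothly on a ball of fixed radius about $x_j$. On this ball, (4) shows that $v=c_j|\psi_j|^2$ satisfies $\Delta v\le Cv-v^2$. Let $\chi$ be a cutoff supported in the ball with $\chi(x_j)=1$. At a positive maximum of $\chi^2v$ we have $\chi\,dv=-2v\,d\chi$, so
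$$0\le\Delta(\chi^2v)\le\chi^2(Cv-v^2)+v\bigl(\Delta\chi^2+8|d\chi|^2\bigr).$$
Hence $\chi^2v\le C'$, and so $c_j=v(x_j)\le C'$. We may assume $c_j\to c$.

*Passing to the limit.* By (3) and (6), $|da_j|\le C(r_j/\lambda_j)^{-6/5}$.

In Case 2, apply Stokes' theorem to a lifted meridional disc of rescaled radius $r\geq2\epsilon_j/\lambda_j$. Its central part has area $O((\epsilon_j/\lambda_j)^2)$, and the rest covers an annulus $n$ times. We obtain
$$\Bigl|\oint_{t,r}a_j\Bigr|\le Cr^{4/5} \tag{7}$$
for small $r$, uniformly in $j$.

So in both cases $\psi_j$ and $da_j$ are locally uniformly bounded. The periods of $a_j$ on generators of $H_1$ of the limit space are also bounded. Coulomb gauge fixing on an exhaustion and elliptic estimates now give a subsequence converging in $C^\infty_{\rm loc}$, after gauge transformations $e^{f_j}$ with $f_j$ single-valued. These transformations preserve (7). In Case 1, averaging lets us take the $f_j$ invariant.

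The limit solves (3), and $|\psi|=1$ at the base point. By (6) and (7), this contradicts Lemma 4.2 in Case 1 and Lemma 4.3 in Case 2. ∎

## 5. The fixed sets are spheres

From now on $\Sigma$ is a rational homology sphere, with a metric $g_\epsilon$ for which Theorem 4.1 holds. Fix an invariant spin$^c$ structure $\mathfrak s$.

**Theorem 5.1.** *For large $\mu$ and each periodic lift $\gamma$, there is an integer $e_\gamma\ge0$ and an $S^1$-homotopy equivalence*
$$I^\gamma\simeq(P^\tau\oplus\mathbb C^{e_\gamma})^+.$$
*The same holds for $-\Sigma$, and $e_\gamma(\Sigma)+e_\gamma(-\Sigma)$ is the complex dimension of the spinor part of $(V^\mu)^\gamma$.*

*Proof.* By Lemma 3.1, identify $(S,\gamma)$ with some $S_{\mathbf k}$. Then $B=A_0+\nu$ for an invariant form $\nu$. After changing the identification by an invariant gauge transformation, $\nu$ is coclosed.

The fixed set of an equivariant index pair is an index pair for the restricted flow. By (F3) and continuation, $I^\gamma$ is therefore the $S^1$-equivariant Conley index of $-p^\mu(\ell_1+Q)$ in a large ball of $(V^\mu)^\gamma$. Let $\mathcal S_\mu$ be the maximal invariant set in this ball. We show that $\mathcal S_\mu=\{0\}$ for large $\mu$.

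A critical point of $\ell_1+Q$ in $V^\gamma$ is an invariant solution of (3) with $c=1$. By Theorem 4.1 its spinor vanishes. Its form part is then harmonic, hence zero. So a finite-type trajectory in $V^\gamma$ has $0$ as a limit point at both ends. Being a gradient trajectory, it is constant. By (F3) and translation in time,
$$\sup_{x\in\mathcal S_\mu}\|x\|_{C^0}\to0\quad\text{as }\mu\to\infty. \tag{8}$$

Theorem 4.1 with $c=0$ and $a=0$ shows that $\ell_1$ is injective on $V^\gamma$. It follows that, for some $\delta>0$ and all large $\mu$, the self-adjoint operator $p^\mu\ell_1$ on $(V^\mu)^\gamma$ has no eigenvalue in $(-\delta,\delta)$. Otherwise there would be $L^2$-unit vectors $x_\mu$ with
$$\ell x_\mu+p^\mu(\ell_1-\ell)x_\mu\to0.$$
These would be bounded in $L^2_1$, and a subsequence would converge in $L^2$ to a unit vector in the kernel of $\ell_1|_{V^\gamma}$.

Let $x(t)$ be a trajectory in $\mathcal S_\mu$. It is a bounded solution of $\dot x+p^\mu\ell_1x=-p^\mu Q(x)$. Variation of constants on the positive and negative eigenspaces, followed by (2), gives
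$$\sup_t\|x\|_{L^2}\le\frac2\delta\sup_t\|Q(x)\|_{L^2}\le\frac{2C}\delta\,\sup_t\|x\|_{C^0}\,\sup_t\|x\|_{L^2}.$$
By (8), $x=0$ when $\mu$ is large.

Thus $\mathcal S_\mu$ is a single hyperbolic fixed point. Its index is the one-point compactification of the negative eigenspace of $p^\mu\ell_1$, which has the form $P^\tau\oplus\mathbb C^{e_\gamma}$. Reversing the orientation of $\Sigma$ reverses the flow, and so replaces the negative eigenspace by the positive one. ∎

## 6. Lefschetz numbers and cobordisms

Define
$$\vartheta(Y,\mathfrak s)=\tfrac12d(Y,\mathfrak s)-\operatorname{Lef}(\tau,\mathfrak s).$$
Theorem A asserts that $\vartheta(\Sigma,\mathfrak s_{\mathbf k})=-\sigma_n(L,\mathbf k)/8$. Sums over $\gamma$ below run over the $n$ periodic lifts.

**Lemma 6.1.** *For $Y=\pm\Sigma$,*
$$\vartheta(Y,\mathfrak s)=\sum_\gamma e_\gamma-\dim_{\mathbb C}E-w(Y).$$
*Moreover, $\vartheta(-\Sigma,\mathfrak s)=-\vartheta(\Sigma,\mathfrak s)$.*

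*Proof.* Let $p=\dim P$, and suppose the tower in $\tilde H_*^{S^1}(I)$ starts in degree $p+2h$. By (F2),
$$\tfrac12d=h-\dim_{\mathbb C}E-w(Y).$$
The kernel of $\tilde H^{S^1}_*(I^{S^1})\to\tilde H^{S^1}_*(I)$ has one generator in each of the degrees $p,p+2,\dots,p+2h-2$. The normalized action of $\tau$ on this kernel is trivial. The cokernel is $H_{\rm red}$.

The action of $S^1$ is free off $I^{S^1}$, so the third term in the long exact sequence of the pair is $H_*(I/S^1,I^{S^1})$. The Lefschetz number of a periodic map of a finite equivariant CW pair is the Euler characteristic of the fixed pair. Hence
$$\operatorname{Lef}(\tau,\mathfrak s)-h=(-1)^p\det(\tau|P)\ \chi\bigl((I/S^1)^\tau,(I^{S^1})^\tau\bigr).$$
The sign in front equals $(-1)^{\dim P^\tau}$.

A free $S^1$-orbit preserved by $\tau$ is fixed pointwise by a unique lift $\gamma$. This lift is periodic, because $\gamma^n\in S^1$ fixes the orbit pointwise. The Euler characteristic above is therefore
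$$\sum_\gamma\chi\bigl(I^\gamma/S^1,(I^\gamma)^{S^1}\bigr).$$
By Theorem 5.1, each summand is the compactly supported Euler characteristic of $P^\tau\times(0,\infty)\times\mathbb{CP}^{e_\gamma-1}$, which is $-(-1)^{\dim P^\tau}e_\gamma$. Thus $\operatorname{Lef}(\tau,\mathfrak s)-h=-\sum_\gamma e_\gamma$, proving the formula.

For the last assertion, let $v$ be the complex dimension of the spinor part of $V^\mu$, and let $v_0=\dim_{\mathbb C}\ker D_{A_0}$. The fixed spaces of the periodic lifts on spinors are the eigenspaces of any one of them. So, on adding the formulas for $\Sigma$ and $-\Sigma$, the terms $e_\gamma$ total $v$. The terms $\dim_{\mathbb C} E$ total $v+v_0$, and the terms $w$ total $-v_0$. The result is zero. ∎

**Proposition 6.2.** *Let $(W,\mathfrak s)$ be as in (F4), with $H^2(W;\mathbb R)^G=0$. Suppose each boundary component $Y_i$ is equivariantly $\pm\Sigma_n(L_i)$ for a link $L_i\subset S^3$. Then*
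$$\sum_i\vartheta(Y_i,\mathfrak s|_{Y_i})=-\sigma(W)/8.$$

*Proof.* The class $c_1(\mathfrak s)$ is invariant, hence torsion, so $c_1(\mathfrak s)^2=0$.

Use the metrics of §5 on the boundary, and restrict the map of (F4) to the fixed sets of a periodic lift $\gamma$. By Theorem 5.1 we get an $S^1$-map between representation spheres. Its source has complex part $(N')^\gamma$, and its target has complex part $N^\gamma\oplus\bigoplus_i\mathbb C^{e_\gamma(Y_i)}$. Since $H^+(W)^G=0$, it is a homotopy equivalence on $S^1$-fixed sets.

Such a map sends the tower of the source onto the tower of the target. Comparing lowest degrees gives
$$\dim_{\mathbb C}(N')^\gamma\le\dim_{\mathbb C}N^\gamma+\sum_ie_\gamma(Y_i).$$
Sum over $\gamma$, using $N=\bigoplus_\gamma N^\gamma$ and $N'=\bigoplus_\gamma (N')^\gamma$. By (F4) and Lemma 6.1,
$$-\sigma(W)/8\le\sum_i\vartheta(Y_i,\mathfrak s|_{Y_i}).$$
The same argument applies to $-W$. By the last assertion of Lemma 6.1, it gives the opposite inequality. ∎

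## 7. Proofs of the main results

We use the classical fact that the $n$-fold cyclic cover of $B^4$, branched over a properly embedded oriented surface with boundary $L$, has signature $\sigma_n(L)$ [V].

*Proof of Theorem A.* The invariant spin$^c$ structures were identified in Lemma 3.1.

**Step 1: the case $\mathbf k=\mathbf 0$.** Let $W$ be the cover of $B^4$ branched over a pushed-in connected Seifert surface $F$. It is simply connected, and $H^2(W;\mathbb R)^G=H^2(B^4;\mathbb R)=0$ by transfer. Recipe (1), with linking numbers taken with $F$, defines an invariant spin structure on $W$ extending $\mathfrak t_L$. Proposition 6.2 gives
$$\vartheta(\Sigma,\mathfrak t_L)=-\sigma_n(L)/8.$$

**Step 2: Hopf links.** Let $H_\pm$ be the Hopf link with linking number $\pm1$, so that $\sigma_n(H_\pm)=\mp(n-1)$. It consists of two oppositely oriented fibres of a Hopf fibration of suitable handedness. Its cover is the pullback of this fibration under the $n$th power map of $S^2$. So $\Sigma_n(H_\pm)$ is a circle bundle whose Euler number has absolute value $n$, and $\tilde K_1,\tilde K_2$ are oppositely oriented fibres.

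This lens space has $H_{\rm red}=0$. By [OS, Proposition 4.8], there are a spin$^c$ structure $\mathfrak u$ and a sign $\eta$ such that
$$d\bigl(\Sigma_n(H_\pm),\mathfrak u+j\,PD[\tilde K_1]\bigr)=\eta\Bigl(\frac{n-1}4-\frac{j(n-j)}n\Bigr),\qquad0\le j<n.$$
Step 1 gives $d(\Sigma_n(H_\pm),\mathfrak t_{H_\pm})=\pm(n-1)/4$. For $j\ne0$ the bracket lies in $[-\frac14,\frac{n-1}4)$. So for $n\ge3$ we must have $\mathfrak u=\mathfrak t_{H_\pm}$ and $\eta=\pm1$ respectively. For $n=2$ the two correction terms are opposite, so we may make the same choice. Therefore
$$\vartheta\bigl(\Sigma_n(H_\pm),\mathfrak s_{(k,k')}\bigr)+\frac{\sigma_n(H_\pm)}8=\mp\frac{|k-k'|\,(n-|k-k'|)}{2n}. \tag{9}$$

**Step 3: the general case.** Choose connected oriented embedded surfaces $F_i\subset B^4$ with $\partial F_i=K_i$, meeting in transverse double points. Put $F=\bigcup F_i$.

We may assume that $\pi_1(B^4\setminus F)$ is abelian. Indeed, this group is generated by finitely many meridians. Adding an oriented tube to $F_i$ identifies any two chosen meridians of $F_i$. A finger move between $F_i$ and $F_j$ then makes their meridians commute.

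Remove a small open ball about each double point $x$, and let $W$ be the $n$-fold cyclic branched cover of what remains. Then
$$\partial W=\Sigma\sqcup\bigsqcup_x-\Sigma_n(H_x),$$
where $H_x$ is the Hopf link with the sign of $x$.

The group $\pi_1(W)$ is the quotient of $\ker(\mathbb Z^m\to\mathbb Z/n)$ by $n\mathbb Z^m$, so $b_1(W)=0$. By transfer, $H^2(W;\mathbb R)^G=0$. Refilling the balls with oriented Hopf bands gives an embedded surface bounded by $L$. Novikov additivity then yields
$$\sigma(W)=\sigma_n(L)-\sum_x\sigma_n(H_x).$$

Let $\mathfrak t_W$ be the spin structure given by (1), and let $\tilde F_i\subset W$ be the lift of the punctured surface $F_i$. The invariant spin$^c$ structure $\mathfrak t_W+\sum k_iPD[\tilde F_i]$ restricts to $\mathfrak s_{\mathbf k}$ on $\Sigma$. For $x\in F_i\cap F_j$, it restricts to $\mathfrak s_{(k_i,k_j)}$ on $\Sigma_n(H_x)$. Proposition 6.2 and Lemma 6.1 give
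$$\vartheta(\Sigma,\mathfrak s_{\mathbf k})+\frac{\sigma_n(L)}8=\sum_{i<j}\ \sum_{x\in F_i\cap F_j}\Bigl(\vartheta\bigl(\Sigma_n(H_x),\mathfrak s_{(k_i,k_j)}\bigr)+\frac{\sigma_n(H_x)}8\Bigr).$$
The signed number of points of $F_i\cap F_j$ is $\operatorname{lk}(K_i,K_j)$. Substituting (9), we obtain $\vartheta(\Sigma,\mathfrak s_{\mathbf k})=-\sigma_n(L,\mathbf k)/8$. ∎

*Proof of Corollary B.* The action of $\tau$ has finite order, so $|\operatorname{Lef}|\le\dim H_{\rm red}$. Together with (F2), this proves (1).

Under the hypothesis of (2), $\widehat{HF}(\Sigma,\mathfrak s_{\mathbf k};\mathbb F)$ is one-dimensional. The rational group is nonzero, so by universal coefficients it is one-dimensional and lies in the same degree. Hence the two correction terms agree and the rational reduced group vanishes. Now apply (1). ∎

*Proof of Corollary C.* Let $\lambda$ be the Casson–Walker invariant of $\Sigma_2(L)$. In the normalization of [LO, §4], the theorems of Rustamov [R, Theorem 3.4] and Mullins [Mu, Theorem 5.1] read
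$$d=2\chi(HF_{\rm red})+2\mathsf T-\lambda,\qquad \lambda=-\frac16\frac{V_L'(-1)}{V_L(-1)}+\frac{\sigma(L)}4,$$
where $d$, $HF_{\rm red}$ and $\mathsf T$ are taken at $\mathfrak t_L$. Combining these with Theorem A gives
$$\mathsf T+\frac1{12}\frac{V_L'(-1)}{V_L(-1)}=\operatorname{Lef}(\tau,\mathfrak t_L)-\chi(H_{\rm red})=-2\chi(H_{\rm red}^-).\qquad∎$$

**Example.** The triple cover of the positive torus link $T(2,4)$ is the link of the $E_6$ singularity, which is an L-space. Here $\sigma_3=-6$ and the linking number is 2. Theorem A gives $d=\frac32$ for $\mathbf k=(0,0)$, and $d=\frac16$ for $\mathbf k=(1,0)$ and $(2,0)$. These agree with the values computed from the $E_6$ lattice.
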